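\documentclass{article}
\usepackage{amsmath,amssymb}

\def\mj{{\mathbf{1}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\Mat{\mbox{\it Mat}}
\def\prop#1#2{\vspace{2ex} \noindent{\sc #1.} {\it #2} \par \vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\qed{\hfill $\dashv$ \par \vspace{2ex}}
\def\str{\rightarrow}

\begin{document}

\title{Pivotal Categories in Matrices of Bounded Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Every free pivotal category on countably many generators
is shown to act faithfully on the category of complex matrices, with
each generating object multiplying dimensions by the same absolute
constant. The functors of this action are additive, and twist
scalars by field automorphisms. So bounded dimension imposes no
equation on plane string diagrams, however their closed components
are nested. In particular, there is a Frobenius monad on matrices in
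which the ordinals in $\varepsilon_0$ do not collapse. For the
language of monoidal categories we obtain, without twisting, a
single matrix model of bounded dimension that satisfies only the
equations forced by symmetry. These results answer planar versions
of Selinger's question about completeness in bounded dimension. His
original question, where wires may cross, is left open.
\end{abstract}

\section{Introduction}

Our aim is to find out whether finite dimension, or even dimension
bounded once and for all, imposes any equation on string diagrams
drawn in the plane. We will see that it imposes none.

The question comes from two directions. The first is the work of
Do\v sen and Petri\'c on Frobenius monads. They showed that the
arrows of the free Frobenius monad are plane diagrams of arcs and
circles, whose nested circles are coded by the ordinals in
$\varepsilon_0$ (see \cite{DP13}, Section~6). They also showed that
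no monoidal functor into the category \Mat\ of matrices is faithful
on these diagrams (\cite{DP13}, Section~7). A scalar passes through
every wire, and so $\varepsilon_0$ collapses at least to
$\omega^\omega$. Faithful matrix representations have been found for
particular categories in which nesting is forgotten, such as the
Temperley-Lieb category (see \cite{DP03}) and the category of
two-dimensional cobordisms (see \cite{GPT20}). Linear categories in
which nesting survives are studied in \cite{KL21}.

The second direction is completeness. Hasegawa, Hofmann and Plotkin
\cite{HHP08} proved that finite-dimensional vector spaces in
characteristic zero satisfy only those equations that hold in all
traced symmetric monoidal categories, and Selinger \cite{S12} proved
the analogous result for Hilbert spaces and dagger compact closed
categories. In Selinger's proof a diagram is recognized in a space
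that has a basis vector for each of its wires. At the end of
\cite{S12} he asked whether a fixed dimension would do. Dimension 2
will not, because of Par\'e's example
${\rm tr}(AABBAB)={\rm tr}(AABABB)$.

We deal with this question for diagrams without crossings, but with
arbitrary boxes and arbitrary closed components. These are the
arrows of free pivotal categories. Our main result (Theorem~1 in
Section~7) says that there is a number $d$, independent of the
generators, such that every free pivotal category on countably many
generators has a \emph{faithful} monoidal functor into the category
of endofunctors of \Mat\ over $\C$, in which every generating object
acts on matrices by
\[
A\longmapsto{\rm diag}(\sigma_1A,\ldots,\sigma_dA).
\]
Here $\sigma_1,\ldots,\sigma_d$ are automorphisms of $\C$, applied
entry by entry. The collapse of \cite{DP13} is therefore due to
linearity over the field, and not to finite dimension. If one insists
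on linear functors, then any two diagrams are still separated in a
multifusion category whose generating objects have dimension $d$,
but this category depends on the diagrams.

For the language of monoidal categories, where wires do not bend, we
can say exactly what happens in \Mat\ with its usual tensor product.
Theorem~2 in Section~8 gives one monoidal functor into \Mat, again
of absolutely bounded dimension, that identifies two arrows only when
all symmetric monoidal categories identify them.

There are three obstacles. With boundedly many indices we cannot give
names to the parts of a diagram. We number them instead, by counting
along a spanning tree that planarity allows us to describe locally.
(The local description of distances that we use is familiar from the
enumeration of planar maps; see \cite{CV81}.) Next, a closed
component has no preferred point at which to start counting. We sum
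over the starting points on its outer boundary, and rely on a theorem
of Gr\"unbaum and Moore \cite{GM95} from crystallography. Finally,
closed components are nested to any depth, and the dimension must not
grow with the depth. Injectivity is too weak an induction hypothesis
for our argument, and we prove instead that any 32 closed diagrams
are linearly independent. When there are no boxes, closed diagrams
are just rooted forests, and injective polynomial codes for rooted
trees are already known (see \cite{L21}). The difficulty comes from
components with boxes whose faces are permuted by rotations.

The state sums we use are modelled on the graph planar algebras of
Jones \cite{J00}. The reduction to closed diagrams and the use of
algebraically independent entries are taken from \cite{HHP08} and
\cite{S12}. Apart from the theorem of Gr\"unbaum and Moore, which is
stated in Section~5, we presuppose only elementary topology of the
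plane and the usual graphical descriptions of free categories, for
which the reader may consult \cite{S11}.

\section{The free pivotal category}

A \emph{signature} consists of a countable set of \emph{letters} with
an involution $X\mapsto X^*$, which may have fixed points, and a
countable set of \emph{labels}, each with a finite sequence of
letters.

A \emph{diagram} is a finite graph smoothly embedded in a rectangle.
Its vertices, called \emph{boxes}, lie in the interior and bear
labels. Its edges, called \emph{wires}, end at boxes or
perpendicularly on the top and bottom sides. We allow also closed
wires, called \emph{circles}. A wire taken with a direction bears a
letter $X$, and with the opposite direction it bears $X^*$. If the
label of a box has the sequence $X_1,\ldots,X_n$, then the ends of
wires at this box are numbered $1,\ldots,n$ counterclockwise, and
bear $X_1,\ldots,X_n$ when directed away from the box. Isotopic
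diagrams are equal; boxes may rotate during an isotopy.

Diagrams are the arrows of a strict monoidal category $\cal P$. The
source and target are the words read on the top and bottom sides,
with wires directed downwards. Composition is vertical, and $\otimes$
horizontal, juxtaposition. We take this as the definition of the
\emph{free pivotal category} on the signature, where $X$ is self-dual
if $X=X^*$ (for syntactic descriptions see \cite{FY92} and
\cite{S11}, Section 4.2). For one letter $X=X^*$ and no labels,
$\cal P$ is the category of the free self-adjunction of \cite{DP03},
and its full subcategory on words of even length is the category
\emph{Frob} of the free Frobenius monad (see \cite{DP13}, Sections~5
and~6).

A diagram is \emph{closed} when its source and target are empty. For
$D\!:U\str V$ we add to the signature new letters $L$ and $R$, with
their duals, and new labels for two boxes $\top$ and $\bot$, and we
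form the closed diagram
\[
\hat D=\bot\circ(\mj_L\otimes D\otimes\mj_R)\circ\top.
\]
The two new boxes and the two new wires bound a disk, and by cutting
out this disk we recover $D$. So for $D$ and $E$ of the same type
$\hat D=\hat E$ implies $D=E$.

A connected closed diagram will be called a \emph{core}. An
\emph{island} is a core with a closed diagram, the \emph{content}, in
each of its bounded faces. A closed diagram is a finite multiset of
islands. The \emph{depth} of the empty diagram is 0, and a closed
diagram has depth at most $h+1$ when all the contents of its islands
have depth at most $h$.

A core is either a circle, whose letter we read counterclockwise, or
it has boxes. In the second case, if it has $v$ boxes, $e$ wires and
$p$ bounded faces, and if $n(b)$ is the number of ends at the box
$b$, then Euler's formula gives
\begin{equation}\tag{\it Euler}
p+\sum_b\Bigl(1-\frac{n(b)}{2}\Bigr)=p+v-e=1.
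\end{equation}

The $j$-th \emph{corner} $x$ of a box lies between its ends $j$ and
$j+1$, counted cyclically. If the wire that leaves by the end $j+1$
arrives at the end $j'$ of a box, then the $j'$-th corner of that box
is the \emph{successor} $x^+$ of $x$. We write $x^-$ for the
predecessor. A box without wires has one corner $x=x^+$. The faces of
a core with boxes correspond to the cycles of the permutation
$x\mapsto x^+$, and corners in the unbounded face are called
\emph{outer}. If $x$ and $y$ are the $j$-th and $(j+1)$-th corners of
a box, then the wire that leaves between them has $x,x^+$ on its
right and $y^-,y$ on its left.

We will use the standard fact that a connected plane graph is
determined up to isotopy by its cyclic orders and its unbounded face.
So two islands whose cores have boxes are equal when there is a
bijection of their corners that preserves the labels of boxes, the
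places of corners at their boxes, the relation of being at the same
box, successors, outer corners and contents.

\section{Twisted matrices}

Let \Mat\ be the category of complex matrices, whose objects are the
natural numbers, and let a group $G$ act on the field $\C$. The
objects of the category $\Mat_G$ are finite ordered sets of indices
$s$, each with a \emph{degree} $|s|\in G$; we identify such an object
with the sequence of its degrees. The arrows are the complex matrices
$f$ with $f_{s,t}=0$ unless $|s|=|t|$. The tensor product of two
objects consists of the pairs $ss'$, ordered lexicographically, with
$|ss'|=|s||s'|$. On arrows we have the \emph{twisted Kronecker
product}
\[
(f\otimes g)_{ss',tt'}=f_{s,t}\cdot|s|(g_{s',t'}).
\]
This makes $\Mat_G$ a strict monoidal category.

An object $S$ of $\Mat_G$ gives the additive endofunctor of \Mat\
that takes a matrix $A$ to $\mj_S\otimes A$, which is the block
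diagonal matrix with the blocks $|s|(A)$. An arrow $f$ gives the
natural transformation with the components $f\otimes\mj_n$. In this
way we obtain a strict monoidal functor from $\Mat_G$ to the category
of endofunctors of \Mat. It is faithful, since the component at 1 is
$f$ itself.

We will now define a functor $F$ from $\cal P$ to $\Mat_G$. It
depends on a finite set $B$ of \emph{colours} and a finite set
$\Omega$ of \emph{marks}, which will be fixed in Section~6
independently of the signature. Let $G$ be the free group on $B$, and
let
\[
\Delta=B\cup B^{-1}\cup\{b^{-1}c\mid b,c\in B\},\qquad
S_0=\Omega^2\times\Omega^2\times\Z/2,
\]
\[
S=\Delta\times(S_0\sqcup\{\pm1,\pm2,\pm3\}).
\]
The degree of $(\delta,u)\in S$ is $\delta$. This index is
\emph{ordinary} when $u\in S_0$, and otherwise it is \emph{special}.
Its \emph{reverse} is $(\delta^{-1},\bar u)$, where $\bar u$ is
obtained by interchanging the two pairs of marks in the ordinary
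case, and is $-u$ in the special case. The number $d$ is the
cardinality of $S$.

A \emph{state} of a diagram assigns a \emph{height} $\eta(f)\in G$ to
every face $f$, and an index in $S$ to every directed wire, subject
to the following conditions. The leftmost face has height 1. Opposite
directions have reverse indices. A directed wire with the face $f$ on
its right and $f'$ on its left, as seen by one who travels along it,
has an index of degree $\eta(f)^{-1}\eta(f')$. Wires that touch a box
have ordinary indices.

The \emph{weight} of a state is the product of the following factors,
in which all the $\beta(\ldots)$, $\mu(\ldots)$ and $\rho(\ldots)$
are independent variables.
\begin{itemize}
\item[(1)] A box gives $\beta(b,g,s_1,\ldots,s_n)$, where $b$ is its
label, $g$ the height at its first corner, and $s_1,\ldots,s_n$ the
indices of its wires directed away from it.

\item[(2)] A face $f$ gives $\mu(\eta(f))^{\chi(f)-\nu(f)}$. Here
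$\chi(f)$ is the Euler characteristic of $f$, and $\nu(f)$ is the
number of segments of the top side, cut at the ends of wires, that
belong to $f$.

\item[(3)] A wire with a special index gives $\rho(X,g,s)^\tau$. Here
the wire is directed so that its index is $s=(\delta,u)$ with $u>0$,
its letter is then $X$, the height on its right is $g$, and its
tangent turns counterclockwise by $\tau\pi$ in total. The number
$\tau$ is an integer, since the wire touches no box.
\end{itemize}
Let $FX=S$ for every letter $X$. An entry of the matrix $FD$ is the
sum of the weights of the states of $D$ that have the given indices
on the top and bottom sides, with wires directed downwards. It is a
Laurent polynomial, invariant under isotopy.

We take for the variables algebraically independent complex numbers.
The group $G$ acts on the field they generate by multiplying the
argument $g$ on the left. Every automorphism of this field extends to
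$\C$, and, since $G$ is free, so does the action.

\prop{Proposition 1}{$F$ is a strict monoidal functor from $\cal P$
to $\Mat_G$.}

\dkz The product of the degrees along the top side, as well as along
the bottom side, is the height of the rightmost face. So $FD$ is an
arrow of $\Mat_G$. In an identity diagram all exponents are zero.

Let $D$ be put above $E$. The states of the result correspond to the
pairs of states of $D$ and $E$ with the same indices on the common
side, since these indices determine the heights along that side. The
numbers $\tau$ add up. Gluing faces along a segment lowers the Euler
characteristic by 1, and the segments glued are those counted by
$\nu$ in $E$. So the numbers $\chi-\nu$ add up too, and weights
multiply.

Let $D$ be put to the left of $E$. Two faces merge, and both $\chi$
and $\nu$ are lowered by 1. All the heights in $E$ are multiplied on
the left by the height of the rightmost face of $D$, which is the
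twist in the Kronecker product.\qed

\section{Rules and evaluations}

In this section we replace $F$ on closed diagrams by something that
can be computed from the inside outwards. In Sections 4--6 the
signature is finite.

A \emph{decoration} of a core with boxes assigns a colour $c(f)\in B$
to every bounded face $f$, and a mark to every corner. The unbounded
face gets the extra colour $\infty$. The \emph{view} of a box
consists of its label and, for each of its corners $x$ in order, the
colour at $x$ and the marks of $x^-$, $x$ and $x^+$.

A \emph{rule} $\theta$ assigns a complex number to every possible
view, a complex number $\mu_c$ to every $c\in B$, and a complex
number $\omega_{X,c}$ to every letter $X$ and $c\in B$. Suppose we
have for every $c\in B$ a complex function $Z_c$ on closed diagrams.
Then $\theta$ produces a new such function. On an island whose core
has boxes, and whose bounded faces $f$ have the contents $a_f$, its
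value is
\[
\sum_{\rm decorations}\;\prod_{\rm boxes}\theta({\rm view})\;
\prod_f\mu_{c(f)}Z_{c(f)}(a_f).
\]
On a circle with the letter $X$ and the content $a$, its value is
$\sum_c\omega_{X,c}Z_c(a)$. On a multiset of islands we take the
product.

An \emph{evaluation of depth} $h$ is given by a rule $\theta_w$ for
every positive word $w$ over $B$ of length less than $h$. Let $Z_w$
be the constant 1 for $w$ of length $h$, and for shorter $w$ let
$Z_w$ be produced by $\theta_w$ from the functions $Z_{wc}$. The
\emph{value} $Z(D)$ of a closed diagram $D$ is $Z_w(D)$ for $w$
empty. The evaluations of depth $h$ form a finite-dimensional affine
space, on which $Z(D)$ is a polynomial function.

\prop{Realization Lemma}{If the closed diagrams $D$ and $E$ of depth
at most $h$ have different nonzero values under an evaluation of
depth $h$, then $FD\neq FE$.}

\dkz We will substitute Laurent polynomials in $t$ for the variables
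of Section~3, so that for every closed $D$ of depth at most $h$ the
polynomial $FD$ becomes $Z(D)t^{N(D)}$ plus terms of lower degree,
for some integer $N(D)$. The lemma then follows by comparing leading
coefficients. After a small perturbation, we may assume that all the
numbers $\mu^w_c$ of all the rules $\theta_w$ are nonzero.

We start with faces. Let $m_w=1$ for $w$ empty, and
$m_{wc}=m_w\mu^w_c$. For a positive word $w$ of length $j\leq h$ put
$\mu(w)=m_wt^j$, and put $\mu(g)=1$ for all other $g$.

Consider next a circle with the letter $X$, the height $g$ outside
and $g\delta$ inside. Summing its factor (3) over all its indices
gives
\[
{\rm card}\,S_0+\sum_{u=1}^3\rho(X,g,(\delta,u))^2+
\sum_{u=1}^3\rho(X^*,g\delta,(\delta^{-1},u))^{-2}.
\]
These sums can be prescribed arbitrarily, for all $(X,g,\delta)$ at
once. Indeed, let the three numbers $\rho(X,g,(\delta,u))^2$ be the
roots of $z^3-az^2-1$, where $a$ depends on $(X,g,\delta)$. Their sum
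is $a$, while the sum of their inverses is 0. We prescribe
$\omega^w_{X,c}/\mu^w_c$ when $g$ is a positive word $w$ of length
less than $h$ and $\delta=c\in B$, and we prescribe 0 in all other
cases.

For a box with $n\geq1$ ends, we put $\beta=0$ unless there is a
positive word $w$ of length $j<h$ for which the following holds. All
the heights at the corners of the box are in $\{w\}\cup wB$. All its
indices have $j$ as their component in $\Z/2$. Finally, when the
marks in each index are read as the marks of $x,x^+$ and $y^-,y$,
the two readings of the mark of each corner of the box agree. The
parity of $j$ makes $w$ unique. Reading the height $w$ as the colour
$\infty$, and $wc$ as $c$, we obtain a view, and we put
\[
\beta=\theta_w({\rm view})\,m_w^{1-n/2}\,t^{2j},
\]
with a square root of $m_w$ chosen once. For $n=0$ we require that
the height at the box be such a word $w$, and we sum the same
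expression over the mark of the only corner.

Sum over the indices of circles, and consider a term that remains
nonzero. Adjacent boxes have the same word $w$, since they share a
face and a parity. So every component of $D$ has a single word $w$;
for a circle, this is the height outside. Take a component with $v$
boxes and $p$ bounded faces, surrounded by $l$ other components, and
let its word have length $j$. The height outside it has length $j$ or
$j+1$, and the heights of its bounded faces have length at most
$j+1$. By induction on $l$, the height outside has length at most
$l$. In particular, $j\leq l$.

Every component makes one hole in the face in which it lies. So the
factors (2) can be distributed among the components, each of which
gets the product of $\mu(\eta(f))$ over its bounded faces, divided by
$\mu$ of the height outside. The exponent of $t$ contributed by our
component is hence at most
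\[
2jv+p(j+1)-j\;\leq\; l(2v+p-1)+p.
\]
Let $N(D)$ be the sum of the right-hand sides. A circle always
attains its bound. For a component with boxes we have $2v+p-1>0$, and
the bound is attained only if the height outside is $w$ and all the
heights inside are in $wB$. Conversely, if this holds for all
components, then $j=l$ for all of them, and all bounds are attained.

So the terms of degree $N(D)$ correspond exactly to the terms in the
expansion of $Z(D)$. A component with boxes gets the factor
$m_w^{p-1}\prod_f\mu^w_{c(f)}$ from the faces, and the powers of
$m_w$ cancel by (\emph{Euler}). A circle gets
$\mu^w_c\cdot\omega^w_{X,c}/\mu^w_c$. The coefficient of $t^{N(D)}$
is therefore $Z(D)$.\qed

\section{Patterns and tests}

A \emph{painted core} is a core with boxes in which every bounded
face bears an element of some set of \emph{paints}. The unbounded
face bears $\infty$. Views are defined as before, with paints instead
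of colours. We will show that painted cores can be recognized by
counting markings that use boundedly many marks.

A \emph{test} $T$ consists of a finite set of marks and finitely many
conditions, of the following three kinds, on an assignment of marks
to corners:
\begin{itemize}
\item[] a \emph{local condition} says that the view of every box is
in a given set;

\item[] a \emph{demand} says that every bounded face has a corner
whose mark is in a given set;

\item[] a \emph{count} prescribes the number of corners whose mark
and paint form a pair in a given set.
\end{itemize}
Let $\#T(C)$ be the number of markings of the painted core $C$ that
satisfy these conditions. The product of the functions $\#T$ and
$\#T'$ is given by a test whose marks are pairs of marks, and whose
demands are those of $T$ and those of $T'$.

We first number the corners of $C$, starting from an outer corner
$r$, called the \emph{root}. Consider the bipartite plane graph whose
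vertices are the boxes and the faces of $C$, with an edge for every
corner. Let $\lambda$ be the distance in this graph from the box of
$r$. The \emph{sign} $\epsilon(x)=\pm1$ of a corner $x$ is $\lambda$
of its face minus $\lambda$ of its box. Every corner other than $r$
has a \emph{parent}:
\begin{itemize}
\item[] the parent of a negative corner $x$ is $x^+$;

\item[] the parent of a positive corner at the box of $r$ is $r$;

\item[] the parent of a positive corner at another box is the first
negative corner of that box.
\end{itemize}
Every face has a positive corner. So by taking parents we come from a
negative corner to a positive corner at a box where $\lambda$ is
smaller by 2. It follows that the corners form a tree with the root
$r$. The children of $x$ are $x^-$, if it is negative, and possibly
some positive corners at the box of $x$. We order them with $x^-$
first and the others as they come at the box. Then we number all
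corners by $0,1,2,\ldots$ in preorder.

An \emph{atom} is a statement of one of the following forms:
\begin{itemize}
\item[] corner $i$ is the $u$-th corner of a box with the label $b$;

\item[] corners $i$ and $j$ are at the same box;

\item[] corner $j$ is the successor of corner $i$;

\item[] corner $i$ is in a bounded face with the paint $a$.
\end{itemize}
By the end of Section~2, the atoms true for any one root determine
the painted core.

Let $C$ have $m$ outer corners. Taking successors makes $\Z/m$ act on
them simply transitively, and we write this action with $+$. A
\emph{pattern} $\pi$ consists of six atoms $q_1,\ldots,q_6$ and six
integers $d_1,\ldots,d_6$ with $d_1=0$ and $0\leq d_l<m$. Let
$N_\pi(C)$ be the number of outer corners $r$ such that, for every
$l$, the atom $q_l$ is true for the root $r+d_l$.

The number six comes from the following result (\cite{GM95},
Theorem~4; see also \cite{P04}, and \cite{KK06}, Section 1.1).

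\prop{Gr\"unbaum-Moore Theorem}{If $\varphi$ and $\psi$ are functions
from $\Z/m$ to the positive integers, and for all $d_2,\ldots,d_6$ we
have
\[
\sum_r\varphi(r)\varphi(r+d_2)\cdots\varphi(r+d_6)=
\sum_r\psi(r)\psi(r+d_2)\cdots\psi(r+d_6),
\]
then $\psi$ is a translate of $\varphi$.}

\prop{Pattern Lemma}{If $C$ and $C'$ are different painted cores with
$m$ outer corners, then $N_\pi(C)\neq N_\pi(C')$ for some pattern
$\pi$.}

\dkz Assign different powers of 2 to the finitely many atoms that are
true for some root of $C$ or of $C'$. Let $\varphi(r)$ be the sum of
the numbers assigned to the atoms true for the root $r$ of $C$, and
define $\psi$ likewise for $C'$. These functions are positive, and
they have no value in common, since $C\neq C'$. So one of the
equations in the theorem fails. When the products are expanded, its
two sides become the same linear combination of the numbers
$N_\pi(C)$ and $N_\pi(C')$ respectively.\qed

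\prop{Test Lemma}{For every $m$ and every pattern $\pi$ there is a
test $T$ with $128^6$ marks and six demands such that
$\#T(C)=N_\pi(C)$ for every painted core $C$ with $m$ outer corners.}

\dkz A mark has six layers, one for each atom. A layer consists of a
root bit, a sign, two \emph{pointers} with four values each, and an
arc bit. So it has 128 values. We describe the conditions in the
layer $l$.

The root bit must be 1 at exactly one corner $r_l$, which must be
outer and positive. For every wire we require, in the notation of
Section~2, that
\[
\epsilon(x)-\epsilon(x^+)=\epsilon(y)-\epsilon(y^-).
\]
Every box other than that of $r_l$ must have a negative corner, and
we demand that every bounded face have a positive corner.

The signs defined above by distance satisfy these conditions, and no
other signs do. Indeed, if there are wires, then the regions of the
bipartite graph are quadrangles, one around each wire. So the
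displayed equations say that the signs are the differences of a
function $\lambda'$ on the vertices, which we may take to be 0 at the
box of $r_l$. Every other vertex has a neighbour at which $\lambda'$
is smaller by 1. Descending, we see that $\lambda'$ is at least the
distance from the box of $r_l$. It is at most that distance, since it
changes by 1 along every edge.

The children of a corner, their order and their marks can now be read
from the view of its box. A pointer takes the values \emph{before},
\emph{above}, \emph{target} and \emph{after}, under the following
local conditions. The root is \emph{above} or \emph{target}. The
children of a \emph{before} corner are \emph{before}, and the
children of a \emph{target} or \emph{after} corner are \emph{after}.
An \emph{above} corner has exactly one child that is \emph{above} or
\emph{target}; its earlier children are \emph{before}, and its later
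children are \emph{after}.

Such an assignment has exactly one target, and every corner is the
target of exactly one such assignment. The number of the target in
preorder is the number of corners that are \emph{before} or
\emph{above}. So two counts force the two targets to be the corners
$i$ and $j$ mentioned in $q_l$, where $j=i$ if only one corner is
mentioned. The truth of $q_l$ is then a local condition.

Finally, the arc bit $\gamma$ must be 0 at the corners that are not
outer. At an outer corner $x$ we require that
$\gamma(x)-\gamma(x^-)$ be the root bit of $x$ in the layer 1 minus
its root bit in the layer $l$. A count says that $\gamma$ is 1 at
exactly $d_l$ corners. Since $0\leq d_l<m$, there is one such
$\gamma$ when $r_l=r_1+d_l$, and none otherwise.

So the markings that pass the test correspond bijectively to the
roots $r_1$ counted by $N_\pi(C)$.\qed

\section{Independence of closed diagrams}

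Let $k=32$ and $[n]=\{1,\ldots,n\}$. A family of vectors is
$k$-\emph{independent} when every subfamily with at most $k$ members
is linearly independent.

\prop{Sampling Lemma}{If a countable family of polynomial functions
on a complex affine space is $k$-independent, then there are $k$
points for which the vectors in $\C^k$ of the values of these
functions are $k$-independent.}

\dkz For each subfamily with at most $k$ members, the suitable
$k$-tuples of points form a nonempty Zariski open set. Over $\C$,
countably many such sets have a common point.\qed

We now fix the colours and marks. Let $\Omega_0$ have $128^{6k}$
elements, and let
\[
B_0=[k]\times[k]\times\{W\mid W\subseteq[6k]\},\qquad
B=[k]\times B_0,\qquad\Omega=[k]\times\Omega_0.
\]
A \emph{small rule} is a rule with $B_0$ and $\Omega_0$ in place of
$B$ and $\Omega$. The rest of this section is devoted to the
following.

\prop{Proposition 2}{For every $h$, the closed diagrams of depth at
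most $h$ are $k$-independent as functions on the space of evaluations
of depth $h$.}

The proof is by induction on $h$. For $h=0$ we have only the empty
diagram, whose value is 1. Assume the proposition for $h$. By the
Sampling Lemma, there are evaluations $Z^1,\ldots,Z^k$ of depth $h$
such that the vectors
\[
\xi(a)=(Z^1(a),\ldots,Z^k(a)),
\]
for $a$ a closed diagram of depth at most $h$, are $k$-independent.
We apply small rules with $Z_c=Z^i$ for $c=(i,i',W)$. Let $\cal F$ be
the linear span of the functions on islands of depth at most $h+1$
produced in this way. If a small rule depends polynomially on
parameters, then, by interpolation, every coefficient of the function
it produces is in $\cal F$.

\prop{Island Lemma}{For every nonempty set of at most $k$ islands of
depth at most $h+1$, there is a function in $\cal F$ that is nonzero
on exactly one of them.}

\dkz Suppose that the core of one of the islands is a circle with the
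letter $X$. Let all views have the weight 0, and let $\omega_{Y,c}=0$
for $Y\neq X$. With the numbers $\omega_{X,c}$ we can apply any
linear form to $\xi$ of the content, and the vectors to which it is
applied are linearly independent. This settles that case.

So let all the cores have boxes. Choose one of the islands, and let
its core have $m$ outer corners and $p$ bounded faces. The function
we construct will vanish on islands for which these two numbers are
not $m$ and $p$, and we discard such islands. Divide the remaining
ones into classes according to the multiset of their contents. Let
$\cal K$ be a class with the least number $n$ of members, and let
$M(a)$ be the multiplicity of $a$ in its multiset.

For a set $A$ of closed diagrams and an island $I$, let $I^A$ be the
core of $I$ painted as follows: a bounded face with the content $a$
gets the paint $a$ if $a\in A$, and the paint $*$ otherwise. We will
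find a set $A$ of at most $k-1$ contents such that
\begin{itemize}
\item[(a)] in every class other than $\cal K$, some $a\in A$ has
multiplicity greater than $M(a)$;

\item[(b)] for some $J\in\cal K$ we have $J^A\neq I^A$ for all other
$I\in\cal K$.
\end{itemize}
There are at most $k/n-1$ other classes, and all the multisets have
$p$ members. So $k/n-1$ contents suffice for (a).

For (b), start with $A$ empty, and with a block of the partition of
$\cal K$ according to $I^A$. If this block has two members, apply the
Pattern Lemma to their cores painted with all their contents. The
pattern obtained mentions at most six contents. When we add these to
$A$, the block splits, and we pass to a smallest part. After at most
$\log_2n$ steps the block has a single member. Both (a) and (b)
persist when $A$ is enlarged, so altogether we need at most
\[
\frac{32}{n}-1+6\log_2n\;\leq\;31
\]
contents. The inequality holds for $n=1$ and $n=32$, and it holds in
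between because the left-hand side is a convex function of
$\log_2n$.

By $k$-independence, there are linear forms $u_a$ on $\C^k$, for
$a\in A$, such that $u_a(\xi(a))=1$ and $u_a(\xi(a'))=0$ for the
other $a'\in A$. Since $A$ has at most $k-1$ members, no $\xi(a)$
with $a\notin A$ is in the span of $\xi(A)$. So there is also a
linear form $u_*$ that vanishes on $\xi(A)$, and does not vanish on
$\xi(a)$ for any of the finitely many other contents $a$ of our
islands.

Let $T$ be a test for the paints $A\cup\{*\}$, with at most
$128^{6k}$ marks and at most $6k$ demands. For an island $I$ with the
core $C$ and the contents $a_f$, let
\[
\Phi_T(I)=\sum_P\;\#T(C,P)\prod_fu_{P(f)}(\xi(a_f)).
\]
The sum is over the paintings $P$ of $C$ that give the paint $a$ to
exactly $M(a)$ faces for every $a\in A$, and it is 0 unless $C$ has
$p$ bounded faces.

We show that $\Phi_T\in\cal F$. Number the paints by elements of
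$[k]$, and the demands by elements of $[6k]$. For a paint $a$ and a
set $W$ of demands, let
\[
\mu_{(i,a,W)}=(-1)^{{\rm card}\,W}\,u_{a,i}\,z_a,
\]
where $u_{a,i}$ is the $i$-th coefficient of $u_a$ and $z_a$ is a
parameter. Unused colours, and views with unused marks, get the
weight 0. A view gets the weight 0 also if it violates a local
condition, or if one of the corners of its box has a colour $(i,a,W)$
and a mark that meets a demand in $W$. The weight of any other view
is a monomial with one parameter for each count, whose exponent is
the contribution of the box to this count.

For a given marking, the set $W$ of a face ranges over the sets of
demands that are not met in this face. So summing the signs gives 1
if all demands are met, and 0 otherwise. Summing over $i$ gives
$u_a(\xi(a_f))$. Hence $\Phi_T$ is one of the coefficients of the
function produced by this small rule.

In a nonzero term of $\Phi_T(I)$, every face with a content $a\in A$
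must have the paint $a$. By (a), it follows that $\Phi_T$ vanishes on
the classes other than $\cal K$. For $I\in\cal K$, all the other
faces must have the paint $*$, and so
\[
\Phi_T(I)=\#T(I^A)\prod_{a\notin A}u_*(\xi(a))^{M(a)},
\]
where the product is a nonzero constant.

For each $I\in\cal K$ other than $J$, take by (b) and the Pattern
Lemma a pattern $\pi(I)$ that separates $I^A$ from $J^A$. The
function
\[
\prod_{I\neq J}\bigl(N_{\pi(I)}-N_{\pi(I)}(I^A)\bigr)
\]
is nonzero on $J^A$, and vanishes on all these $I^A$. By the Test
Lemma, it is a linear combination of functions $\#T$, where each $T$
is a product of fewer than $k$ tests with $128^6$ marks and six
demands. Add to each $T$ the count saying that there are $m$ outer
corners. The same linear combination of the functions $\Phi_T$ is the
function required.\qed

\noindent{\sc Proof of Proposition 2, concluded.} Applying the Island
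Lemma to the support of a supposed linear relation, we see that the
islands of depth at most $h+1$ are $k$-independent as functions on
the space of small rules. By the Sampling Lemma, there are small
rules $\theta^1,\ldots,\theta^k$ for which the vectors
$\zeta(I)\in\C^k$ of the values of these islands are $k$-independent.

Let $\alpha$ be a linear form on $\C^k$ with nonzero coefficients
$\alpha_1,\ldots,\alpha_k$. Then $I\mapsto\alpha(\zeta(I))$ is
produced by a single rule with the colours $B$ and the marks
$\Omega$. In this rule, a view has the weight 0 unless all its marks,
and all its colours other than $\infty$, have the same first
coordinate $i$. In that case it has its weight in $\theta^i$
multiplied by $\alpha_i^{1-n/2}$, where $n$ is the number of ends at
the box. The numbers $\mu$ and $\omega$ for the colour $(i,c)$ are
those of $\theta^i$ for $c$, multiplied by $\alpha_i$, and
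$Z_{(i,c)}=Z_c$. Since a core is connected, only one $i$ occurs in a
nonzero term, and by (\emph{Euler}) this term is multiplied by
$\alpha_i$.

So there is an evaluation of depth $h+1$ under which the closed
diagram with the multiset of islands $M$ has the value
\[
Q_M(\alpha)=\prod_I\alpha(\zeta(I))^{M(I)}.
\]
It remains to show that the polynomials $Q_M$ are $k$-independent.
Suppose we have a linear relation among at most $k$ of them with all
coefficients nonzero, and let $M$ be a multiset in it with the least
number of members. For every other multiset $M'$ in it, choose an
island $I$ with $M'(I)>M(I)$, and let $A$ be the set of islands
chosen. As in the proof of the Island Lemma, take linear forms $u_I$
dual to the vectors $\zeta(I)$ for $I\in A$, and a linear form $u_*$
that vanishes on these vectors, but not on $\zeta(I)$ for the other
islands of $M$. Put $\alpha=u_*+\sum_{I\in A}y_Iu_I$. The monomial
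$\prod_{I\in A}y_I^{M(I)}$ occurs in $Q_M$, and in no other $Q_{M'}$
of the relation. This is a contradiction.\qed

\section{Coherence for pivotal categories}

We can now put the preceding sections together.

\prop{Theorem 1}{There is a natural number $d$ with the following
property. For every signature there are automorphisms
$\sigma_1,\ldots,\sigma_d$ of $\C$, and a faithful strict monoidal
functor from the free pivotal category $\cal P$ to the category of
endofunctors of \Mat, which takes every letter to the functor
$A\mapsto{\rm diag}(\sigma_1A,\ldots,\sigma_dA)$.}

\dkz By Section~3, it is enough to show that $F$ is faithful. Let $D$
and $E$ be different diagrams of the same type. The Laurent
polynomials in $FD$ and $FE$ do not change when we add or omit
letters and labels that do not occur in $D$ and $E$. So we may pass
to a finite signature that contains what is needed for the closed
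diagrams $\hat D$ and $\hat E$.

These diagrams are different, and both have depth at most $h$ for
some $h$. By Proposition~2, none of the polynomial functions
$Z(\hat D)$, $Z(\hat E)$ and $Z(\hat D)-Z(\hat E)$ is zero. So under
some evaluation $\hat D$ and $\hat E$ have different nonzero values,
and $F\hat D\neq F\hat E$ by the Realization Lemma. Since $F$ is a
monoidal functor, $FD\neq FE$.\qed

Take one letter $X=X^*$ and no labels. Then the functor of $X$ is
adjoint to itself, and its square is a Frobenius monad $M$ on \Mat.
The component at 1 of the natural transformation of a diagram $D$ is
$FD$, so we have the following.

\prop{Corollary 1}{There is a Frobenius monad $M$ on \Mat, with $M$
additive and $Mn=d^2n$, for which the functor from Frob to \Mat\ that
preserves the Frobenius monad structure and takes the generating
object to $1$ is faithful.}

The equations $(\Phi)$ of \cite{DP13} (Section~7) fail in this monad,
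and different ordinals in $\varepsilon_0$ are represented in it by
different complex numbers.

The automorphisms of $\C$ may be avoided if we are content with a
family of models. For a finite set $Q$, consider the multifusion
category of $Q\times Q$ matrices of finite-dimensional complex vector
spaces, whose tensor product is multiplication of such matrices.

\prop{Corollary 2}{Any two different diagrams of the same type are
separated by a strong monoidal functor from $\cal P$ into such a
multifusion category, under which every letter goes to a matrix whose
dimensions add up to $d$ in every row and every column.}

\dkz Let $Q$ be a finite quotient of $G$. Define states as in
Section~3, but with heights in $Q$, and with no condition on the
leftmost height. Take again algebraically independent numbers for the
variables. Let every letter go to the matrix whose entry $(g,g')$ has
as a basis the indices $s\in S$ with $g|s|=g'$. The proof of
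Proposition~1 shows that we obtain a strong monoidal functor.

A state with the leftmost height 1 is determined by its indices. So,
for two given diagrams, only finitely many elements of $G$ arise in
computing heights from indices and in checking that these heights are
consistent. Since $G$ is residually finite, we may choose $Q$ so that
different such elements remain different. Then the entries with the
leftmost height 1 are those given by $F$, up to a renaming of
variables.\qed

\section{Monoidal categories and untwisted matrices}

We turn to monoidal functors into \Mat\ with the usual Kronecker
product. Let $\cal M$ be the free strict monoidal category on
countably many letters and countably many generating arrows between
words, which may be empty. Its arrows are the \emph{progressive}
plane diagrams, in which all wires run downwards. Two of them become
equal in the free symmetric strict monoidal category on the same
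generators exactly when they are isomorphic as labelled graphs with
ordered ends (see \cite{JS91}, Chapters~1 and~2). Since \Mat\ is
symmetric, every strict monoidal functor from $\cal M$ to \Mat\
identifies such arrows. Nothing else need be identified.

\prop{Theorem 2}{There is a natural number $d'$ such that every such
category $\cal M$ has a strict monoidal functor $H$ to \Mat, with
$HX=d'$ for every letter $X$, for which two arrows of the same type
have the same image if and only if they are equal in the free
symmetric strict monoidal category.}

\dkz We treat progressive diagrams as diagrams in the sense of
Section~2, with a new letter $X^*$ for every $X$, and with a
numbering of ends fixed for every generator. They have no circles.

Let $\kappa(x)=1$ for a corner $x$ between two neighbouring inputs or
two neighbouring outputs of a box, and $\kappa(x)=0$ for a corner
between an input and an output. Let $\kappa(x)=-1$ for the corner
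above a box with outputs only, or below a box with inputs only, and
$\kappa(x)=-2$ for the corner of a box without wires. Draw the wires
vertically at their ends. Then the boundary of a face turns by
$\kappa(x)\pi$ at $x$, and by 0 in total along a wire. So in a
progressive core the sum of $\kappa$ is 2 over a bounded face, and
$-2$ over the unbounded face (this count is familiar from the theory
of upward drawings; see \cite{BDLM94}).

This allows us to dispense with weights for faces. Take a test $T$
for a single paint, with at most $128^6$ marks and six demands. Let
$\Omega'$ be the set of pairs of a mark and a \emph{tag}, which is
either $\infty$ or a subset $W$ of $[6]$. We give weights to views
that consist only of a label and of elements of $\Omega'$.

The weight is 0 unless every corner $x$ of the box has the same tag
as $x^+$, the local conditions of $T$ hold when the corners tagged
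with $\infty$ are taken as outer, and no corner of the box with a tag
$W$ meets a demand in $W$. Otherwise the weight is a monomial that
records the counts, multiplied by $y^{\kappa(x)}$ for each corner $x$
of the box tagged with $\infty$, and by
$\sqrt{-1}^{\,\kappa(x)\,{\rm card}\,W}$ for each one tagged with
$W$.

Sum the products of these weights over all assignments of elements of
$\Omega'$ to the corners of a progressive core $C$. Tags are constant
on faces. In the coefficient of $y^{-2}$, the unbounded face and no
other is tagged with $\infty$, while a bounded face tagged with $W$
gets the sign $(-1)^{{\rm card}\,W}$. As in the Island Lemma,
$\#T(C)$ is therefore a coefficient of our sum.

This sum is the value of $C$ under a strict monoidal functor into
\Mat\ that takes every letter to $d_0=(65\cdot128^6)^4$. An index of
a wire lists the elements of $\Omega'$ at its four corners. An entry
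of the matrix of a generator is the weight of the view if the indices
agree at the corners of the box, and 0 otherwise. (For a generator
without wires we sum over $\Omega'$.)

Let $p_C$ be the value of $C$ when all letters go to $d_0$ and the
entries of all generators are independent variables. Different cores
are separated by a test: by a count if they have different numbers of
outer corners, and otherwise by the Pattern Lemma and the Test Lemma.
So different progressive cores have different polynomials $p_C$. The
polynomial $p_C$ is nonzero, has nonnegative coefficients, and is
homogeneous of degree $v(C)\geq1$, the number of boxes of $C$.

Let $d'=d_0+1$, and let $H$ take the generators to matrices all of
whose entries are algebraically independent. Suppose that $HD=HE$.
Then $\hat D$ and $\hat E$, which are progressive, have the same
value for all choices of matrices in dimension $d'$. Choose for every
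generator the direct sum of a matrix in dimension $d_0$ and the entry
1 in dimension 1; for a generator without wires, this means adding 1.
We obtain that the product of $1+p_C$ over the components $C$ is the
same for $\hat D$ and $\hat E$.

Substitute for the variables positive real numbers for which the
finitely many different $p_C$ concerned take different values $r_C$,
and multiply all these numbers by $t$. The product becomes
$\prod_C(1+r_Ct^{v(C)})$. Its zeros with the least positive argument
have the argument $\pi/v$, where $v$ is the greatest $v(C)$. Their
moduli, with multiplicities, give the numbers $r_C$ for the
components with $v(C)=v$. We remove the corresponding factors, and
repeat. So $\hat D$ and $\hat E$ have the same multiset of
components. They are hence isomorphic as graphs, and after removing
$\top$ and $\bot$, with the two new wires, so are $D$ and $E$. The
converse was noted before the theorem.\qed

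We have thus two answers for diagrams without crossings. With
twisting, one model of bounded dimension satisfies no equation beyond
those of pivotal categories. Without twisting, one model of bounded
dimension satisfies no monoidal equation beyond those that symmetry
forces. The numbers $d$ and $d'$ given by our proofs are very large,
and we have made no attempt to lower them. We do not know whether a
single finite set $Q$ can serve for all diagrams in Corollary~2. Nor
do we settle Selinger's question for diagrams with crossings. Our
argument uses the plane both in describing a spanning tree by local
conditions and in having a cyclically ordered set of roots, and we
have no substitute for either when wires may cross.

\end{document}
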